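\documentclass[preprint,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Exact critical coupling and bounds for the degree of coherence in nonlocally coupled logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical coupling strengths of lattices with chimera states are usually estimated from a sample of orbits and extrapolated to infinite size. We instead bound the degree of coherence over all orbits of a ring of nonlocally coupled logistic maps with parameter $3<a<4$. In the thermodynamic limit, and for every coupling radius, the least possible degree of coherence is zero below the coupling strength $(a-3)/(a-2)$ and jumps to a positive value above it. For $a\le 1+\sqrt8$ we give an explicit lower bound, and show that total coherence sets in no later than $1-3/[a(a-2)]$. In the standard case $a=3.8$ the border of complete incoherence is exactly $4/9$, chimera orbits exist up to this value, and none survives above $32/57$.
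\end{abstract}

\maketitle

\section{Introduction}

A ring of identical oscillators can split into domains where neighbors behave alike and domains where they do not \cite{kuramoto,abrams}. Such chimera states were found in nonlocally coupled logistic maps by Omelchenko {\it et al.} \cite{iryna}, and that lattice has become a standard model for the transition from coherence to incoherence \cite{iryna2,semenova}.

Several diagnostics measure how coherent a pattern is, among them the local order parameter \cite{wolfrum,iryna}, the strength of incoherence \cite{gopal}, and more recent classification schemes \cite{kemeth,jenifer}. Batista and Viana \cite{batista} built a degree of coherence from the plateaus of the local order parameter. Their aim was to locate the borders between total incoherence, chimeras and total coherence in the thermodynamic limit. For logistic maps with $a=3.8$ and coupling radius $0.33$, they extrapolated their simulations to a critical coupling of about $0.322$. The lattice is highly multistable, however, so a number obtained in this way refers to the orbits that were sampled.

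The closest analytical result is that of Ref.~\cite{iryna2}. Assuming that a smooth period-two profile breaks where it crosses the fixed point of the map, its authors obtained the approximation $1-1/(a-2)\approx0.44$ for the break-up, which they observed near $0.41$ at radius $0.32$. Theorems valid for all initial conditions have mostly concerned complete synchronization. They rely on the Lipschitz constant of the map \cite{jost,amritkar}, or on Lyapunov functions for rings of a few sites \cite{lin}. Rigorous mean-field theories describe particular invariant states and their stability \cite{selley,maquera}. We know of no earlier bound on the partial coherence of arbitrary orbits of a large ring.

In this paper we prove such bounds, with no assumption of periodicity, stability or symmetry. We show that: (i) the value $1-1/(a-2)$, proposed as an approximation for one family of solutions, is the exact border of complete incoherence over all orbits, for every radius; (ii) the least degree of coherence is discontinuous at this border; (iii) beyond it the degree of coherence obeys an explicit inequality, which ends in total coherence. The proofs use an arcsine change of variable, an idea going back to Ulam and von Neumann \cite{ulam}. Weighted metrics have been applied to randomly driven logistic maps by Steinsaltz \cite{steinsaltz}, and the inequalities they give are akin to the sub-actions of ergodic optimization \cite{gao}. Here we apply such a metric to a whole population of pairs of sites that drive one another.

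The rest of the paper has four parts. Section II presents the lattice, the quantifier and the results. Section III derives the explicit bound, and Section IV the discontinuity. Our conclusions are in Section V.

\section{Coupled logistic map lattice}

We consider the ring of Refs.~\cite{iryna,batista},
\begin{equation}
\label{cml}
x_{n+1}^{(i)}=f\left(x_n^{(i)}\right)+\frac{\varepsilon}{2P}\sum_{j=i-P}^{i+P}\left[f\left(x_n^{(j)}\right)-f\left(x_n^{(i)}\right)\right],
\end{equation}
where $f(x)=ax(1-x)$, the index $i$ is taken modulo $N$, and $2P<N$. Throughout, $3<a<4$ and $0<\varepsilon<1$. Initial values are taken in $I=[1-a/4,a/4]$. Every orbit starting in $(0,1)^N$ enters $I^N$ and stays there, because $f\le a/4$, $f(I)\subset I$, and $f(x)\ge2x$ for $0\le x\le1-a/4$.

It is convenient to put
\begin{equation}
x=\frac12+\frac{a-2}{4}\,z,\qquad c=\frac{a(a-2)}{4}<2,\qquad \beta=1-\varepsilon .
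\end{equation}
Then $I$ becomes $[-1,1]$. With a prime denoting the next time step, the lattice reads
\begin{equation}
\label{ring}
z_i'=1-c\beta z_i^2-\frac{c\varepsilon}{2P}\sum_{0<|j-i|\le P}z_j^2 .
\end{equation}
The results are expressed through
\begin{equation}
\label{p0}
\Phi=1+2\beta-4c\beta^2=[1-(a-2)\beta](1+a\beta),\qquad p_0=\frac{\Phi}{\varepsilon},
\end{equation}
and the two coupling strengths
\begin{equation}
\varepsilon_1=\frac{a-3}{a-2},\qquad \varepsilon_2=1-\frac{3}{a(a-2)} .
\end{equation}
One has $p_0>0$ exactly when $\varepsilon>\varepsilon_1$, and $p_0>1$ exactly when $\varepsilon>\varepsilon_2$.

We begin with a family of examples, which are two-cluster states of the kind familiar from global coupling \cite{kaneko}. Let $\sigma_i=\pm1$ sum to zero over the $2P$ neighbors of every site. Substituting $z_i=s+d\sigma_i$ in (\ref{ring}) gives $z_i'=1-c(s^2+d^2)-2c\beta sd\sigma_i$. This equals $s-d\sigma_i$ if $s=1/(2c\beta)$ and $cd^2=1-s-cs^2=-\Phi/(4c\beta^2)$. Hence for every $\varepsilon<\varepsilon_1$ there is an exact orbit
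\begin{equation}
\label{exact}
x_n^{(i)}=\frac12+\frac{1+(-1)^n\sigma_i\sqrt{-\Phi}}{2a\beta}.
\end{equation}
It lies in $I^N$, since $s>0$ and both values $s\pm d$, being images under (\ref{ring}), are at most $1$.

For even $N$ and $P$, the choice $\sigma_i=(-1)^i$ gives a completely incoherent pattern. If $P$ is odd, the same pattern works with $\beta$ replaced by $\beta-\varepsilon/P$, provided $P$ is large. More generally, any sequence with zero mean and a period $T$ dividing both $N$ and $P$ is allowed. For rational $P/N$ the period can be proportional to $N$; for instance $T=N/100$ when $P/N=0.33$. Let each period consist of a run of $qT/2$ plus signs, a run of $qT/2$ minus signs, and an alternating remainder. Then (\ref{exact}) is a chimera whose coherent domains fill any prescribed fraction $q$ of the ring. We make no claim that these orbits are stable.

To quantify coherence we divide the ring into consecutive cells of $M$ sites, where $M\le P$ is even and divides $N$, and we fix a resolution $\eta>0$. In a given snapshot, let $N_B$ be the largest number of sites of the cell $B$ whose values $x^{(j)}$ fit in an interval of length $\eta$. We define
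\begin{equation}
\label{pB}
p_B=\max\left\{0,\frac{2N_B}{M}-1\right\}.
\end{equation}
Thus $p_B=1$ in a coherent domain, and $p_B=0$ when no group of nearly equal values holds a majority. The degree of coherence $\bar p$ is the average of $p_B$ over the ring. For the chimeras above, and small $\eta$, it tends to $q$ as $M/T\to0$.

We also need a local average. The \emph{window} $W(i)$ consists of the cell of the site $i$ and the $\lfloor P/M\rfloor-1$ cells on each side of it. All its sites are within distance $P$ of $i$, and
\begin{equation}
\label{size}
2P-3M<|W|\le 2P .
\end{equation}
We write $p_W$ for the average of $p_B$ over the cells of a window $W$.

The definition (\ref{pB}) differs from the mean plateau length of Ref.~\cite{batista}, but it controls the order parameter on which that length is based. Let $D=\max_jx^{(j)}-\min_jx^{(j)}>0$, and let $\psi_j\in[-\pi/2,\pi/2]$ be given by $\sin\psi_j=(2x^{(j)}-\max x-\min x)/D$. The local order parameter of a cell is $R_B=M^{-1}|\sum_{j\in B}e^{i\psi_j}|$. The phases of the $N_B$ grouped sites span an angle $\vartheta$ with $\sin^2(\vartheta/2)\le\eta/D$. Projecting the sum on the bisector of this angle gives $MR_B\ge N_B(1-\eta/D)-(M-N_B)$, so that
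\begin{equation}
\label{R}
R_B\ge p_B-\eta/D .
\end{equation}
For a two-valued snapshot with $D>\eta$, one has $R_B=p_B$.

Our two results hold for finite lattices.

\begin{theorem}
Let $a\le1+\sqrt8$, and let $p\in[0,1]$ satisfy $p<p_0$. Put
\begin{equation}
\label{kappa}
b=1+\sqrt{1+4c(1-\varepsilon p)},\qquad \kappa=\frac{4c\beta}{b}.
\end{equation}
Then $\kappa<1$, and every orbit has the following properties.

(a) If $p<1$ and $\eta\ge3\kappa^m+4^mM/P$ for some integer $m\ge1$, then every snapshot at a time $n\ge m$ contains a window with $p_W>p$.

(b) If $p=1$, a choice available when $\varepsilon>\varepsilon_2$, then for all $i$, $j$ and $n$,
\begin{equation}
\label{lip}
\left|x_n^{(i)}-x_n^{(j)}\right|\le3\kappa^n+\frac{3\,|i-j|}{(1-\kappa)P}.
\end{equation}
\end{theorem}

\begin{theorem}
For every $a\in(3,4)$ there are constants $p_1>0$ and $C$, depending only on $a$, with the following property. Let $\varepsilon_1<\varepsilon\le3/4$ and $\eta\ge C[(a-2)\beta]^m+4^mM/P$ for some integer $m\ge1$. Then every snapshot of every orbit at a time $n\ge m$ contains a window with $p_W>p_1$.
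\end{theorem}

In the thermodynamic limit we let $P/N\to r>0$ and $M/P\to0$. The least degree of coherence that the lattice can sustain is
\begin{equation}
p_{\min}(\varepsilon)=\lim_{\eta\to0}\,\liminf_{N\to\infty}\,\liminf_{n\to\infty}\,\inf_{x_0\in I^N}\bar p .
\end{equation}
Given $\eta$, the conditions of both theorems are met by taking first $m$ and then $N$ large. Moreover $\bar p\ge p_W|W|/N$, and $|W|/N\to2r$. Together with the alternating orbit (\ref{exact}), this gives, for $a\le1+\sqrt8$,
\begin{equation}
\label{main}
\begin{array}{ll}
p_{\min}=0, & \quad \varepsilon<\varepsilon_1,\\
p_{\min}\ge2r\max\{p_0,p_1\}, & \quad \varepsilon_1<\varepsilon\le\varepsilon_2,\\
p_{\min}=1, & \quad \varepsilon>\varepsilon_2 .
\end{array}
\end{equation}
The first line, and the bound $p_{\min}\ge2rp_1$ for $\varepsilon>\varepsilon_1$, hold for all $a\in(3,4)$. (The range $\varepsilon>3/4$ is dealt with at the start of Section IV.) Thus $\varepsilon_1$ is the exact border of complete incoherence, and $p_{\min}$ jumps there.

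For $a=3.8$ we have $\varepsilon_1=4/9$ and $\varepsilon_2=32/57\approx0.561$. The bound rises quickly between them: $p_0\approx0.29$ at $\varepsilon=0.47$, $p_0=0.58$ at $\varepsilon=0.5$, and $p_0\approx0.94$ at $\varepsilon=0.55$. By comparison, the Lipschitz criterion $\beta\max_I|df/dx|<1$ gives no information below $\varepsilon\approx0.708$.

\section{Lower bound for the degree of coherence}

We prove Theorem 1 by showing that an incoherent snapshot contains many pairs of nearby sites with distinct values, and that so many pairs cannot all have stayed apart.

We first check that $\kappa<1$. From (\ref{kappa}), $2<b\le a$ and
\begin{equation}
\gamma\equiv\frac{b(b-2)}{4}=c(1-\varepsilon p).
\end{equation}
If $4c\beta\le2$, then $b>4c\beta$ at once. Otherwise we use $\varepsilon p<\Phi$, which is equivalent to $b(b-2)>4c\beta(4c\beta-2)$, and again obtain $b>4c\beta$.

Next we replace (\ref{ring}) by a lattice in which all sites of a cell receive the same input,
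\begin{equation}
\label{cell}
z_i'=1-c\beta z_i^2-c\varepsilon\sum_jK_{ij}z_j^2 ,
\end{equation}
where $K_{ij}=1/|W|$ for $j\in W(i)$ and $K_{ij}=0$ otherwise. The matrix $K$ is symmetric and stochastic. By (\ref{size}), the averages in (\ref{ring}) and (\ref{cell}) both give weight at least $1/(2P)$ to $|W|-1\ge2P-3M$ common sites. The two right-hand sides therefore differ by at most $3M/P$. Both maps preserve $[-1,1]^N$ and have Lipschitz constant less than $4$ in the maximum norm. Starting from the same state, their orbits differ after $m$ steps by at most $4^mM/P$ at every site.

Suppose now that $p<1$ and that, at some time $n\ge m$, all windows have $p_W\le p$. In each cell, sort the sites by their values and put $k=\max\{N_B,M/2\}$. Pair the $j$th site with the $(j+k)$th, for $j=1,\dots,M-k$. These pairs are disjoint. The two values in a pair differ by more than $\eta$, since otherwise $k+1>N_B$ values would fit in an interval of length $\eta$. Exactly $Mp_B$ sites of the cell remain unpaired. Let $S$ be the set of paired sites, and $i^*$ the partner of $i\in S$. Then $S$ fills at least a fraction $1-p$ of every window.

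We keep this pairing fixed, go back to the time $n-m$, and run (\ref{cell}) for $m$ steps from the state of the ring at that time. It suffices to show that at the end of this run
\begin{equation}
\label{goal}
\min_{i\in S}|z_i-z_{i^*}|\le\sqrt2\,\pi\kappa^m .
\end{equation}
Indeed, differences in $x$ are less than half the differences in $z$. Some pair of the original ring would then be within $3\kappa^m+4^mM/P\le\eta$ at time $n$, a contradiction.

Partners share a cell, so (\ref{cell}) gives
\begin{equation}
\label{diff}
|z_i'-z_{i^*}'|=c\beta\,|z_i+z_{i^*}|\,|z_i-z_{i^*}| .
\end{equation}
If a pair merges during the run it stays merged, and (\ref{goal}) holds. We may thus assume that no pair merges, so that all the logarithms below are finite.

We measure separations with the phase
\begin{equation}
\phi(z)=\arcsin\frac{\sqrt b\,z}{2},\qquad \frac{d\phi}{dz}=Q(z)^{-1/2},\qquad Q(z)=\frac4b-z^2 .
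\end{equation}
Since $b<4$, $Q$ is positive on $[-1,1]$. Consider the maps
\begin{equation}
\label{g}
g_\nu(z)=\nu-\gamma z^2,\qquad 1-c+\gamma\le\nu\le1,
\end{equation}
which send $[-1,1]$ into itself. Completing the square in $z^2$ yields the identity
\begin{equation}
\label{identity}
Q(g_\nu(z))-\frac{b^2}{4}z^2Q(z)=\frac{b^3(4-b)}{16}\left(z^2-t_\nu\right)^2+\frac{4(1-\nu)(\nu+3-b)}{b(4-b)},
\end{equation}
with $t_\nu=4[2-(b-2)\nu]/[b^2(4-b)]$. The condition $a\le1+\sqrt8$ means $4c\le7$. In the range (\ref{g}) we then have
\begin{equation}
\nu+3-b\ge4-c+\gamma-b=\frac{(b-3)^2+7-4c}{4}\ge0,
\end{equation}
so the right-hand side of (\ref{identity}) is nonnegative. It follows that $2\gamma|z|\,Q(g_\nu(z))^{-1/2}\le(b-2)Q(z)^{-1/2}$. Integrating between $u$ and $v$, we obtain
\begin{equation}
\label{phaselip}
|\phi(g_\nu(u))-\phi(g_\nu(v))|\le(b-2)\,|\phi(u)-\phi(v)| .
\end{equation}

To combine this inequality with the coupling, we introduce
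\begin{equation}
H(u,v)=\ln\int_0^1Q\big(v+t(u-v)\big)^{-1/2}dt,
\end{equation}
so that $|\phi(u)-\phi(v)|=|u-v|\,e^{H(u,v)}$. The function $H$ is smooth on $[-1,1]^2$. It is also convex: $Q$ is concave, so the integrand is log-convex in $(u,v)$, and by H\"older's inequality the integral is log-convex too. Using $(b-2)/\gamma=4/b$, we can write (\ref{phaselip}) as
\begin{equation}
\label{Hg}
H(g_\nu(u),g_\nu(v))\le H(u,v)+\ln\frac{4}{b\,|u+v|}.
\end{equation}
For $i\in S$ put $\zeta_i=(z_i,z_{i^*})$ and $\Delta_i=|\phi(z_i)-\phi(z_{i^*})|$. From (\ref{diff}),
\begin{equation}
\label{step}
\ln\Delta_i'-\ln\Delta_i=\ln\big(c\beta|z_i+z_{i^*}|\big)+H(\zeta_i')-H(\zeta_i).
\end{equation}

We now use the abundance of pairs. Let $S_i=S\cap W(i)$. Since $|S_i|\ge(1-p)|W|$, we can split the input as
\begin{equation}
\sum_jK_{ij}z_j^2=\frac{1-p}{|S_i|}\sum_{j\in S_i}z_j^2+y_i,\qquad 0\le y_i\le p ,
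\end{equation}
the remainder being a combination of the $z_j^2$ with nonnegative weights of total $p$. Put $\nu_i=1-c\varepsilon y_i$, which lies in the range (\ref{g}). Define a stochastic matrix on $S$ by
\begin{equation}
A_{ij}=\frac{1}{1-\varepsilon p}\left[\beta\,\delta_{ij}+\varepsilon(1-p)\frac{\mathbf 1_{S_i}(j)}{|S_i|}\right].
\end{equation}
Partners have the same $\nu_i$ and the same $S_i$, and $S_i$ is invariant under $j\mapsto j^*$. Equation (\ref{cell}) therefore becomes
\begin{equation}
\zeta_i'=\sum_{j\in S}A_{ij}\big(g_{\nu_i}(z_j),\,g_{\nu_i}(z_{j^*})\big).
\end{equation}
Convexity and (\ref{Hg}) give
\begin{equation}
\label{convex}
H(\zeta_i')\le\sum_{j\in S}A_{ij}\left[H(\zeta_j)+\ln\frac{4}{b\,|z_j+z_{j^*}|}\right].
\end{equation}

The matrix $A$ does not depend on time. Like any finite stochastic matrix, it has a stationary probability vector $\omega$, with $\omega A=\omega$. We multiply (\ref{step}) and (\ref{convex}) by $\omega_i$ and sum over $i$. The terms containing $H$ and $|z_j+z_{j^*}|$ cancel, leaving
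\begin{equation}
\sum_{i\in S}\omega_i\ln\Delta_i'\le\sum_{i\in S}\omega_i\ln\Delta_i+\ln\kappa .
\end{equation}
Initially $\Delta_i\le\pi$, so after $m$ steps some pair has $\Delta_i\le\pi\kappa^m$. Since $Q\le2$, we have $|z_i-z_{i^*}|\le\sqrt2\,\Delta_i$. This proves (\ref{goal}), and with it part (a).

For part (b) no cells are needed. With $p=1$ we have $\gamma=c\beta$ and $\kappa=b-2$, so $b<3$ and $d\phi/dz\le\sqrt3$. The ring (\ref{ring}) itself has the form $z_i'=g_{\nu_i}(z_i)$, with $\nu_i$ in the range (\ref{g}). The neighborhood of $i$ contains at most $|i-j|+1$ sites that are not neighbors of $j$, whence $|\nu_i-\nu_j|\le c|i-j|/P$. By (\ref{phaselip}), the quantity $\Delta=|\phi(z_i)-\phi(z_j)|$ obeys
\begin{equation}
\Delta'\le\kappa\Delta+\sqrt3\,c\,|i-j|/P .
\end{equation}
Iterating, and using $|x^{(i)}-x^{(j)}|\le\Delta/\sqrt2$ and $c\le7/4$, we obtain (\ref{lip}).

The value $p_0$ cannot be improved if the unpaired sites are allowed to take arbitrary values. In (\ref{cell}), hold a fraction $p$ of each cell at $z=0$ and divide the other sites equally between the values $s\pm d$. These two groups exchange their values forever if $s=1/(2c\beta)$ and $\gamma d^2=1-s-\gamma s^2$. The last expression is positive exactly when $p>p_0$. A better bound must therefore use the dynamics of the unpaired sites, as we do next.

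\section{Discontinuity at the critical coupling}

The bound $p_0$ vanishes as $\varepsilon$ decreases to $\varepsilon_1$, whereas Theorem 2 states that the degree of coherence does not. The restriction $\varepsilon\le3/4$ in that theorem is harmless. For $\varepsilon>3/4$, Eq.~(\ref{diff}) shrinks every difference within a cell by a factor $2c\beta<1$ or smaller, and the comparison of (\ref{cell}) with (\ref{ring}) gives $p_{\min}=1$.

Suppose that all windows have $p_W\le p\le1/2$. We construct the pairs and run (\ref{cell}) for $m$ steps as in Section III, assuming again that no pair merges. Let $U$ be the set of unpaired sites. Then
\begin{equation}
\label{theta}
\theta_j\equiv\sum_{l\in U}K_{jl}\le p\quad\mbox{for all }j,\qquad |S|\ge N/2 .
\end{equation}
This time we define $\phi$, $Q$ and $H$ with $b=a$, and use only the map $g(z)=1-cz^2$. The last term of (\ref{identity}) vanishes for $\nu=1$, so that identity can be used for all $a<4$. In this section the positive constants $k_1$, $k_2$ and $h$, and those implied by $O(\cdot)$, depend only on $a$.

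The map $g$ has the fixed point $z_*=2/a$, with slope $-\lambda$, where $\lambda=a-2$. Put $X(z)=z^2-z_*^2$, $X_j=X(z_j)$ and $L_{ij}=\beta\delta_{ij}+\varepsilon K_{ij}$. Equation (\ref{cell}) implies
\begin{equation}
\label{X}
z_j'-z_*=-c\,(LX)_j,\qquad X_j'=-\lambda(LX)_j+(z_j'-z_*)^2 .
\end{equation}

We first recover the square that was discarded in (\ref{identity}). Since $t_1=z_*^2$, that identity gives
\begin{equation}
\left|\frac{d}{dz}\phi(g(z))\right|=\lambda\,\frac{d\phi}{dz}\left[1-\frac{a^3(4-a)X(z)^2}{16\,Q(g(z))}\right]^{1/2}.
\end{equation}
We integrate between $u$ and $v$, noting that $Q$ is bounded above and away from zero. The mean of $X^2$ over this segment is at least $[X(u)^2+X(v)^2]/18$. This is because any polynomial $Y$ of degree two satisfies $Y(0)^2,\,Y(1)^2\le9\int_0^1Y^2dt$, as its Legendre expansion shows. Hence (\ref{Hg}) improves to
\begin{equation}
\label{gap}
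H(g(u),g(v))\le H(u,v)+\ln\frac{4}{a\,|u+v|}-k_1\left[X(u)^2+X(v)^2\right].
\end{equation}

Next we isolate the influence of the unpaired sites. Let $g$ act on pairs componentwise. For $i\in S$ we write $\zeta_i'=\hat\zeta_i+\rho_i$, where
\begin{equation}
\hat\zeta_i=\sum_{j\in S}L_{ij}\,g(\zeta_j)+\varepsilon\theta_i\,g(\zeta_i),\qquad
\rho_i=-c\varepsilon\sum_{j\in U}K_{ij}\,\big(X_j-X_i,\;X_j-X_{i^*}\big).
\end{equation}
The coefficients in $\hat\zeta_i$ form a symmetric stochastic matrix on $S$. Convexity of $H$ therefore gives
\begin{equation}
\label{two}
\sum_{i\in S}H(\hat\zeta_i)\le\sum_{i\in S}H(g(\zeta_i)),\qquad
H(\zeta_i')\le H(\hat\zeta_i)+\nabla H(\zeta_i')\cdot\rho_i .
\end{equation}

At $\zeta_*=(z_*,z_*)$ the gradient of $H$ is $(h,h)$, with $h=z_*/[2Q(z_*)]>0$. Elsewhere it differs from this value by $O(|\zeta-\zeta_*|)$. Let $\|X\|^2=\sum_jX_j^2$, the sum running over the whole ring. From (\ref{X}), $\sum_{i\in S}|\zeta_i'-\zeta_*|^2=O(\|X\|^2)$. The Cauchy--Schwarz inequality and (\ref{theta}) give $(\sum_{j\in U}K_{ij}X_j)^2\le p\sum_jK_{ij}X_j^2$, and so $\sum_{i\in S}|\rho_i|^2=O(p)\|X\|^2$. Finally, the symmetry of $K$ gives
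\begin{equation}
\sum_{i\in S}(h,h)\cdot\rho_i=-2c\varepsilon h\Big[\sum_{j\in U}X_j-\sum_j\theta_jX_j\Big].
\end{equation}
Let $V=\sum_{i\in S}\ln\Delta_i$. Combining these estimates with (\ref{step}), (\ref{gap}) and (\ref{two}), and using $4c/a=\lambda$, we find
\begin{equation}
\label{V}
V'-V\le|S|\ln(\lambda\beta)-2k_1\sum_{i\in S}X_i^2-2c\varepsilon h\Big[\sum_{j\in U}X_j-\sum_j\theta_jX_j\Big]+O(\sqrt p)\,\|X\|^2 .
\end{equation}

The term linear in $X$ can have either sign at a given instant, but its time average is controlled. Denote by an overbar the average over the $m$ steps, and put
\begin{equation}
E=\overline{\|X\|^2},\qquad e_j=\overline{(z_j'-z_*)^2}\ge0 .
\end{equation}
The first equation in (\ref{X}) gives $\sum_je_j\le c^2E$. Shifting the time by one step changes the average of a bounded quantity by $O(1/m)$. As $|X(z)|\le2|z-z_*|$, it follows that $\overline{X_j^2}\le4e_j+O(1/m)$. Averaging the second equation in (\ref{X}) yields
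\begin{equation}
\label{avg}
(1+\lambda\beta)\,\overline{X_j}=e_j-\lambda\varepsilon\,(K\overline X)_j+O(1/m).
\end{equation}

We use (\ref{avg}) twice. First we take absolute values and sum over the ring. Since $1+\lambda\beta-\lambda\varepsilon\ge(4-a)/2$ for $\varepsilon\le3/4$, we get $\sum_j|\overline{X_j}|=O(E)+O(N/m)$. By (\ref{theta}),
\begin{equation}
\label{small}
\Big|\sum_j\theta_j\overline{X_j}\Big|\le O(p)E+O(N/m).
\end{equation}
Then we sum (\ref{avg}) over $U$ only. Here $\sum_{j\in U}(K\overline X)_j=\sum_j\theta_j\overline{X_j}$, and $1+\lambda\beta<2$ because $\varepsilon>\varepsilon_1$. Therefore
\begin{equation}
\label{positive}
\sum_{j\in U}\overline{X_j}\ge\frac18\sum_{j\in U}\overline{X_j^2}-O(p)E-O(N/m).
\end{equation}
Up to small errors, then, fluctuations of the unpaired sites help on average to close the pairs.

Let $V_0$ and $V_m$ be the values of $V$ at the beginning and at the end of the run, and let $k_2=\min\{2k_1,c\varepsilon_1h/4\}$. Inserting (\ref{small}) and (\ref{positive}) in the average of (\ref{V}), we arrive at
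\begin{equation}
\frac{V_m-V_0}{m}\le|S|\ln(\lambda\beta)-\left[k_2-O(\sqrt p)\right]E+O(N/m).
\end{equation}
Choose $p=p_1\in(0,1/2]$, depending only on $a$, so small that the bracket is nonnegative. Since $V_0\le|S|\ln\pi$ and $|S|\ge N/2$, we get $V_m/|S|\le m\ln(\lambda\beta)+O(1)$. Some pair thus ends the run with $|z_i-z_{i^*}|\le C(\lambda\beta)^m$. As in Section III, this contradicts the separation of all pairs by more than $\eta$, and Theorem 2 is proved.

\section{Conclusions}

We have bounded the degree of coherence over all orbits of a ring of nonlocally coupled logistic maps, with a transient whose length does not grow with the lattice size. The bounds (\ref{main}) distinguish three regimes. Below $\varepsilon_1=(a-3)/(a-2)$ there are completely incoherent orbits and, for rational radii, chimeras with any coherent fraction. At $\varepsilon_1$ the least degree of coherence jumps, and beyond it every snapshot has a macroscopic window with a definite amount of coherence. Through (\ref{R}), this also bounds the local order parameter. Above $\varepsilon_2$, for $a\le1+\sqrt8$, every orbit approaches a Lipschitz profile and no chimera persists. Neither $\varepsilon_1$ nor $\varepsilon_2$ depends on the coupling radius.

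For $a=3.8$ the border of complete incoherence is exactly $4/9$. The smaller values found in simulations \cite{batista,iryna2} mark transitions of particular attractors, and our results, which include unstable orbits, do not compute them. We have located the border of total coherence only within the interval $[4/9,32/57]$, and we have not evaluated the constant $p_1$. Whether the two borders coincide remains open. The R\"ossler chains of Ref.~\cite{batista} are not covered, since the argument rests on the identity (\ref{identity}) for quadratic maps.

\begin{thebibliography}{99}
\bibitem{kuramoto} Y. Kuramoto and D. Battogtokh, Nonlin. Phenom. Complex Syst. {\bf 5}, 380 (2002).
\bibitem{abrams} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. {\bf 93}, 174102 (2004).
\bibitem{iryna} I. Omelchenko, Y. Maistrenko, P. H\"ovel, and E. Sch\"oll, Phys. Rev. Lett. {\bf 106}, 234102 (2011).
\bibitem{iryna2} I. Omelchenko, B. Riemenschneider, P. H\"ovel, Y. Maistrenko, and E. Sch\"oll, Phys. Rev. E {\bf 85}, 026212 (2012); arXiv:1112.4869.
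\bibitem{semenova} N. I. Semenova and V. S. Anishchenko, Nelin. Dinam. {\bf 12}, 295 (2016).
\bibitem{wolfrum} M. Wolfrum, O. E. Omel'chenko, S. Yanchuk, and Y. L. Maistrenko, Chaos {\bf 21}, 013112 (2011).
\bibitem{gopal} R. Gopal, V. K. Chandrasekar, A. Venkatesan, and M. Lakshmanan, Phys. Rev. E {\bf 89}, 052914 (2014).
\bibitem{kemeth} F. P. Kemeth, S. W. Haugland, L. Schmidt, I. G. Kevrekidis, and K. Krischer, Chaos {\bf 26}, 094815 (2016).
\bibitem{jenifer} S. Nirmala Jenifer, R. Muolo, P. Muruganandam, and T. Carletti, arXiv:2603.22026.
\bibitem{batista} C. A. S. Batista and R. L. Viana, {\it Quantifying coherence of chimera states in coupled chaotic systems}, arXiv:1812.09306.
\bibitem{jost} J. Jost and M. P. Joy, Phys. Rev. E {\bf 65}, 016201 (2001); arXiv:nlin/0110037.
\bibitem{amritkar} R. E. Amritkar, S. Jalan, and C.-K. Hu, arXiv:nlin/0307037.
\bibitem{lin} W.-W. Lin and Y.-Q. Wang, Int. J. Bifurcation Chaos {\bf 21}, 1493 (2011).
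\bibitem{selley} F. M. S\'elley and M. Tanzi, arXiv:2110.05618.
\bibitem{maquera} H. M. C. Maquera, T. Pereira, and M. Tanzi, arXiv:2511.16572.
\bibitem{ulam} S. M. Ulam and J. von Neumann, Bull. Am. Math. Soc. {\bf 53}, 1120 (1947).
\bibitem{steinsaltz} D. Steinsaltz, Ann. Probab. {\bf 27}, 1952 (1999).
\bibitem{gao} B. Gao and R. Gao, arXiv:2405.18083.
\bibitem{kaneko} K. Kaneko, Physica D {\bf 41}, 137 (1990).
\end{thebibliography}

\end{document}
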